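\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Iin}{\mathcal{I}_{\rm in}}
\newcommand{\Iout}{\mathcal{I}_{\rm out}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\Gout}{G_{\rm out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}[2]{L^{#1}_tL^{#2}_x}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title[The global phase portrait]{The global phase portrait of the defocusing energy critical wave equation with potential in the radial case}
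\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, at all energies, the phase portrait of the radial defocusing energy critical wave equation with a trapping potential $V$ in $3+1$ dimensions. For an open dense set of potentials, every solution is known to scatter to one of finitely many steady states, and the data which scatter to a given state form a manifold of finite codimension. Jia, Liu, Schlag and Xu asked whether these manifolds are closed, and suggested that for generic $V$ there may be no heteroclinic orbit ending at an excited state. We compute the closure of each manifold, and show that orbits ending at unstable excited states exist whenever $-\Delta-V$ has two negative radial eigenvalues. We then classify solutions by their behavior in both time directions: every ordered pair of steady states occurs, and the solutions realizing it form a manifold whose codimension is the sum of the two Morse indices. Finally, we prove that the equation has the Morse--Smale property for a residual set of potentials. The main tools are (i) the use of the function $u(t,0)$ as a coordinate on the space of solutions, and (ii) a Lie bracket argument which exploits nowhere differentiable potentials.
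\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>2$, and let $Y$ be the Banach space of continuous radial functions $V$ on $\R^3$ for which
\[
\|V\|_Y:=\sup_{x\in\R^3}(1+|x|)^\beta|V(x)|
\]
is finite. This paper is about the radial solutions of
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u-Vu+u^5=0
\end{equation}
in the energy space $\HH:=\dot H^1_{\rm rad}\times L^2_{\rm rad}(\R^3)$. They are global, they belong to $\st5{10}$ on bounded time intervals, and they conserve
\[
\E(u):=J(u(t))+\frac12\|\partial_tu(t)\|_2^2,\qquad J(\phi):=\int_{\R^3}\Big[\frac{|\nabla\phi|^2}2-\frac{V\phi^2}2+\frac{\phi^6}6\Big]dx .
\]
We write $\vec u=(u,\partial_tu)$ and identify a solution with $\vec u(0)$.

Let $\Sigma$ be the set of radial steady states. We call $\phi\in\Sigma$ \emph{hyperbolic} if $\mathcal L_\phi:=-\Delta-V+5\phi^4$ has no eigenvalue or resonance at zero. The \emph{Morse index} $n(\phi)$ is the number of negative eigenvalues of $\mathcal L_\phi$ on radial functions, and $\phi$ is \emph{stable} if $n(\phi)=0$. When $n(0)\ge1$, the functional $J$ has two minimizers $\pm Q$. They are the ground states, and the other elements of $\Sigma$, including $0$, are the excited states. A solution \emph{scatters to $\phi$} as $t\to\pm\infty$ if $\vec u(t)-(\phi,0)-\vec u^L(t)\to0$ in $\HH$ for some free wave $u^L$. Denote by $\M^\pm_\phi\subset\HH$ the set of such solutions. For $u\in\M_\phi^\pm$ we have, as $t\to\pm\infty$,
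\begin{equation}\label{eq:energy}
\vec u(t)\rightharpoonup(\phi,0),\qquad \|\vec u(t)-(\phi,0)\|_\HH^2\to2\big(\E(u)-J(\phi)\big).
\end{equation}
Our starting point is the following result of Jia, Liu and Xu \cite{JLX} and Jia, Liu, Schlag and Xu \cite{JLSX}.

\begin{theorem}[\cite{JLX,JLSX}]\label{th:known}
There is an open dense set $\Omega\subset Y$ such that for $V\in\Omega$ the set $\Sigma$ is finite, its elements are hyperbolic, and the following hold.
\begin{itemize}
\item[(a)] Every solution belongs to $\M^+_\phi$ for some $\phi\in\Sigma$, and then $u-\phi\in(\st2\infty\cap\st5{10})([0,\infty)\times\R^3)$.
\item[(b)] $\M_\phi^+$ is a path connected embedded $C^1$ manifold of codimension $n(\phi)$ in $\HH$.
\item[(c)] If $u$ is not a steady state, there are $R,\delta>0$ such that $\int_{|x|\ge R+|t|}|\nabla_{t,x}u|^2dx\ge\delta$ for all $t\ge0$ or for all $t\le0$.
\end{itemize}
\end{theorem}

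These are Theorems 1.2, 1.3 and 4.1 of \cite{JLSX}, together with Step 1 in the proof of Theorem 3.2 there.\footnote{Numbers refer to the arXiv version of \cite{JLSX}. That step is written for unstable $\phi$, and holds with the same proof when $n(\phi)=0$.} Time reversal gives the same statements for $\M_\phi^-$.

Theorem \ref{th:known} cuts the energy space into finitely many pieces. It does not say how the pieces fit together, or how the future of a solution is related to its past. We answer both questions.

A \emph{heteroclinic orbit from $\psi$ to $\phi$} is a non-stationary solution $u\in\M_\phi^+$ such that $\vec u(t)\to(\psi,0)$ in $\HH$ as $t\to-\infty$. It has no incoming radiation, and its energy is $J(\psi)$. By \eqref{eq:energy} and (c), $J(\phi)<J(\psi)$. Let $\mathcal C(\psi,\phi)$ be the set of these orbits. We write $\psi\to\phi$ if this set is not empty, and $\psi\succeq\phi$ if $\psi=\phi$ or there is a chain $\psi\to\cdots\to\phi$. Thus $\succeq$ is a partial order on $\Sigma$.

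The first open problem in \cite[Section 1.1]{JLSX} is whether the manifolds of unstable states are closed. It is observed there that an orbit ending at $\phi$ prevents $\M^+_\phi$ from being closed, and it is suggested that orbits ending at excited states are non-generic, and perhaps absent for generic $V$. Our first theorem solves this problem and shows that such orbits cannot be avoided.

\begin{theorem}\label{th:closure}
Let $V\in\Omega$. For every $\phi\in\Sigma$,
\begin{equation}\label{eq:closure}
\overline{\M_\phi^+}=\bigcup_{\psi\succeq\phi}\M^+_\psi .
\end{equation}
Let $n=n(0)$ be the number of negative radial eigenvalues of $-\Delta-V$. Then there is a chain
\begin{equation}\label{eq:chain}
0\to\phi_1\to\cdots\to\phi_m\qquad\text{with }m\ge n,
\end{equation}
and $\phi_1,\dots,\phi_{m-1}$ are unstable excited states. The manifolds of all unstable states are closed if and only if $n\le1$.
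\end{theorem}

Next we classify solutions by both of their limits. Put
\[
\T(\psi,\phi):=\M^-_\psi\cap\M^+_\phi .
\]

\begin{theorem}\label{th:transitions}
Let $V\in\Omega$. For all $\psi,\phi\in\Sigma$, the manifolds $\M^-_\psi$ and $\M^+_\phi$ intersect, and they do so transversally. Hence $\HH$ is the disjoint union of the $|\Sigma|^2$ non-empty $C^1$ manifolds $\T(\psi,\phi)$, of codimension $n(\psi)+n(\phi)$. Moreover
\[
\overline{\T(\psi,\phi)}=\bigcup_{\psi'\succeq\psi,\ \phi'\succeq\phi}\T(\psi',\phi').
\]
\end{theorem}

\noindent{\it Remark.} In particular, radiation can carry the ground state to any excited state. If that state is stable, as in \cite[Theorem 1.1]{JLSX}, this happens for an open set of solutions.

\smallskip

The last theorem says which connections can be removed by perturbing $V$: generically, only those which lower the Morse index survive.

\begin{theorem}\label{th:MS}
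There is a residual set $\Omega_0\subset\Omega$ such that for $V\in\Omega_0$ the following hold.
\begin{itemize}
\item[(a)] Each non-empty $\mathcal C(\psi,\phi)$ is an injectively immersed real analytic manifold in $\HH$, of dimension $n(\psi)-n(\phi)\ge1$.
\item[(b)] If $\psi\to\omega$ and $\omega\to\phi$, then $\psi\to\phi$.
\end{itemize}
Consequently $\overline{\M^+_\phi}\setminus\M_\phi^+$ is the union of the manifolds $\M^+_\psi$ with $\psi\to\phi$, and each of them has larger codimension than $\M^+_\phi$. In \eqref{eq:chain} one has $m=n$ and $n(\phi_j)=n-j$.
\end{theorem}

What we prove is that the incoming radiation, as a map on $\T(\psi,\phi)$, has $0$ as a regular value. This is the Morse--Smale condition in the form used in Morse homology \cite{Schwarz}.

Let us compare these results with earlier work. Theorem \ref{th:known} rests on the channel of energy method of Duyckaerts, Kenig and Merle \cite{DKM}. Its part (b) was extended to non-radial data in \cite{JLSX2}, and Duyckaerts and Yang \cite{DY} studied the analogous manifolds for a focusing equation outside a ball. For the radial focusing critical equation, Shen \cite{Shen} has recently completed the list of possible behaviors in one time direction. The classifications in both time directions that we know of hold at or near a threshold energy. Examples are \cite{DM,JL} and the theorem of Nakanishi and Schlag \cite{NS}, which divides the Klein--Gordon solutions of energy slightly above the ground state into nine non-empty sets. Theorem \ref{th:transitions} is a statement of that kind with no restriction on the energy.

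The Morse--Smale property is familiar for dissipative equations. It always holds for scalar parabolic equations on an interval with hyperbolic equilibria \cite{Angenent,Henry}. It holds generically for parabolic equations in higher dimensions \cite{BP} and for damped wave equations \cite{BR}, where the whole nonlinearity $f(x,u)$ is perturbed. Equation \eqref{eq:main} is Hamiltonian, its linearizations have no exponential dichotomy, and we may perturb only the function $V(r)$.

Here are the main ideas. We solve \eqref{eq:main} outward in $r=|x|$, starting from the function $u(t,0)$. Exchanging $t$ and $r$ is a classical device in one space dimension, see for instance \cite{Zuazua}. In this direction the potential is an integrable perturbation, and the unstable modes of the steady states do not appear. Two solutions can therefore be glued by adding their values on the axis. The same method shows that the restrictions of a solution to the forward and backward light cones are independent local coordinates on $\HH$. The first determines the future and the second the past. Theorems \ref{th:closure} and \ref{th:transitions} follow from these two facts, a compactness argument, and the Borsuk--Ulam theorem. The idea of travelling along heteroclinic orbits in both directions was used by Joly and Laurent \cite{JoL} in control theory.

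For Theorem \ref{th:MS}, the Sard--Smale method reduces matters to showing that an adjoint solution $Z\neq0$ cannot satisfy $\int uZ\,dt=0$ for all $r$. This is only one scalar identity for each $r$. In the outward evolution, however, $V(r)$ acts as a scalar control, and we choose it nowhere differentiable. Whenever the identity is differentiated in $r$, the coefficient of $V$ must then vanish by itself. This produces enough identities to force $Z=0$. The mechanism is an elementary relative of Norris's lemma and its deterministic versions \cite{Norris,HP}.

\subsection{Some open questions}
Our method is one-dimensional, and we do not address the second problem of \cite{JLSX}, which concerns non-radial data. We do not prove that $\Omega_0$ can be taken open. We do not know whether the manifolds $\T(\psi,\phi)$ are connected, nor how much of the order $\succeq$ can be read from the ordinary differential equation for the steady states.

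\medskip

In Section \ref{sec:axis} we solve the equation from the time axis. Section \ref{sec:cones} contains the light cone coordinates and the gluing lemma, and Section \ref{sec:closure} the proofs of Theorems \ref{th:closure} and \ref{th:transitions}. In Section \ref{sec:linear} we study the linearization along a heteroclinic orbit, and in Section \ref{sec:generic} we prove Theorem \ref{th:MS}. Appendix A collects facts about steady states and Jost functions.

\section{Solving the equation from the time axis}\label{sec:axis}

From now on $V\in\Omega$ and all functions are radial. We write $\Box=\partial_{tt}-\Delta$, $N(u)=Vu-u^5$ and $\langle r\rangle=1+r$. Steady states satisfy $|\phi|\lesssim\langle r\rangle^{-1}$ and $(r\phi)'\to0$ as $r\to\infty$, see Appendix A. We use four spaces of functions of $(t,r)\in\R\times(0,\infty)$:
\begin{align*}
\cS&=\st2\infty\cap\st5{10},&\cF&=L^1_{r\,dr}L^2_t+\st12,\\
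\cU&=L^4_{r\,dr}L^\infty_t+\st5{10},&\cP&=L^1_{r\,dr}L^\infty_t+\st{5/4}{5/2}.
\end{align*}
H\"older's inequality, the bound $|u_1u_2u_3u_4|\le\sum u_i^4$ and homogeneity give
\begin{equation}\label{eq:products}
\|qh\|_\cF\lesssim\|q\|_\cP\|h\|_\cS,\qquad\|u_1u_2u_3u_4\|_\cP\lesssim\prod_{i=1}^4\|u_i\|_\cU .
\end{equation}
Since $\beta>2$, we have $Y\subset\cP$, and direct integration gives
\begin{equation}\label{eq:wedge}
\one_{|t|\le r+1}V\in\st{5/4}{5/2},\qquad\one_{|t|\le r+1}\langle r\rangle^{-1}\in\cS .
\end{equation}
By Theorem \ref{th:known}(a), every solution belongs to $\cU$, and $u\in\M^\pm_\phi$ if and only if $\one_{\pm t>0}(u-\phi)\in\cS$.

For a function $h$ put $a_\pm=a_\pm[h]=(\partial_r\pm\partial_t)(rh)$. Then
\[
\|\vec h(t)\|_\HH^2=2\pi\int_0^\infty(a_+^2+a_-^2)(t,r)\,dr,
\]
and $\Box h=F$ is equivalent to $(\partial_r\mp\partial_t)a_\pm=-rF$. Suppose that $\vec h\in C(\R,\HH)$ and that $F$ is in $\cF$ on bounded time intervals. Integrating along characteristics, and using $rh=0$ at $r=0$, we find $b\in L^2_{\rm loc}(\R)$ such that
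\begin{equation}\label{eq:apm}
a_\pm(t,r)=b(t\pm r)-\int_0^r\rho F(t\pm(r-\rho),\rho)\,d\rho .
\end{equation}
Equivalently $h=\A b-\D F$, where
\begin{equation}\label{eq:AD}
\A b=\frac1{2r}\int_{t-r}^{t+r}b(s)\,ds,\qquad\D F=\frac1{2r}\int_0^r\!\!\int_{|s-t|<r-\rho}\rho F(s,\rho)\,ds\,d\rho .
\end{equation}
We call $b$ the \emph{trace} of $h$. The \emph{radiation fields} of $h$ are the limits, when they exist for almost every $s$,
\[
\Gin[h](s)=\lim_{r\to\infty}a_+(s-r,r),\qquad\Gout[h](s)=\lim_{r\to\infty}a_-(s+r,r).
\]
They vanish for steady states. By \eqref{eq:apm}, $\Gin=b-\Iin F$ and $\Gout=b-\Iout F$, where
\[
\Iin F(s)=\int_0^\infty\rho F(s-\rho,\rho)\,d\rho,\qquad\Iout F(s)=\int_0^\infty\rho F(s+\rho,\rho)\,d\rho .
\]

\begin{lemma}\label{lm:linear}
The operators $\Iin$ and $\Iout$ are bounded from $\cF$ to $L^2(\R)$. If $b\in L^2(\R)$ and $F\in\cF$, then $h=\A b-\D F$ solves $\Box h=F$, $\vec h\in C(\R,\HH)$, and
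\begin{gather}
\|h\|_\cS+\sup_t\|\vec h(t)\|_\HH+\sup_r\|a_\pm(\cdot,r)\|_2\lesssim\|b\|_2+\|F\|_\cF,\label{eq:linear}\\
\lim_{r\to\infty}\Big(\|a_+(\cdot,r)-\Gin(\cdot+r)\|_2+\|a_-(\cdot,r)-\Gout(\cdot-r)\|_2\Big)=0.\label{eq:farfield}
\end{gather}
Moreover $h(\cdot,r)\to b$ in $L^2(\R)$ as $r\to0$.
\end{lemma}

\begin{proof}
The first claim is Minkowski's inequality, applied in $\rho$ for the first summand of $\cF$ and in $t$ for the second. Put $g=|b|+\Iin|F|+\Iout|F|$. By \eqref{eq:apm}, $|a_\pm(t,r)|\le g(t\pm r)$. Integrating $\partial_r(rh)=(a_++a_-)/2$ gives $|h|\le\A g$. Now $\A g$ is a free wave of energy $\pi\|g\|_2^2$, and it is bounded by the maximal function of $g$. So \eqref{eq:linear} follows from the Strichartz and Hardy--Littlewood inequalities. Continuity in time follows by density. The two differences in \eqref{eq:farfield} are $O(\|\one_{\rho>r}F\|_\cF)$, and $\|\D F(\cdot,r)\|_2\lesssim\|\one_{\rho<r}F\|_\cF$.
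\end{proof}

The last statement can be localized in time. It shows that the trace of $h$ is in $L^2$ on every interval on which $h\in\st2\infty$.

\begin{lemma}\label{lm:volterra}
Let $q\in\cP$. Then $1+q\D$ is invertible on $\cF$ and $1+\D q$ is invertible on $\cS$. The norms of the inverses are bounded in terms of $\|q\|_\cP$. The solution $z=(1+\D q)^{-1}\A b$ of $\Box z=qz$ vanishes at $(t,r)$ if $b=0$ on $[t-r,t+r]$.
\end{lemma}

\begin{proof}
Write $q=q_1+q_2$ according to the definition of $\cP$. If $I$ ranges over a partition of the $r$-axis into intervals, Minkowski's inequality gives
\[
\sum_I\|\one_Iq_1\|_{L^1_{r\,dr}L^\infty_t}=\|q_1\|_{L^1_{r\,dr}L^\infty_t},\qquad\sum_I\|\one_Iq_2\|_{\st{5/4}{5/2}}^{5/2}\le\|q_2\|_{\st{5/4}{5/2}}^{5/2}.
\]
So there is a partition, whose size is bounded in terms of $\|q\|_\cP$, such that each $\one_Iq\D$ has norm at most $1/2$ on $\cF$. The values of $\D F$ for $r<R$ depend only on those of $F$ for $r<R$. Hence $1+q\D$ can be inverted by a Neumann series on one interval after another. Then $(1+\D q)^{-1}=1-\D(1+q\D)^{-1}q$. For the last claim let $\triangle=\{(s,\rho):|s-t|\le r-\rho\}$. Then $\one_\triangle z$ lies in the kernel of $1+\one_\triangle\D q$, which is invertible for the same reason.
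\end{proof}

We turn to the nonlinear problem. Let $U\in\cU$ belong to $\st5{10}$ on bounded time intervals, and suppose that
\[
\vec U\in C(\R,\HH),\qquad\Box U=N(U)+e,\qquad e\in\cF .
\]
By Lemma \ref{lm:linear}, a function $u=U+h$ with $h\in\cS$ solves \eqref{eq:main} if and only if, for some $\eta\in L^2(\R)$,
\begin{equation}\label{eq:h}
h=\A\eta-\D F,\qquad F=N(U+h)-N(U)-e .
\end{equation}

\begin{proposition}\label{pr:perturb}
Equation \eqref{eq:h} has at most one solution $h\in\cS$. The set of $(\eta,U,e,V)\in L^2\times\cU\times\cF\times Y$ for which it has one is open, and on this set $h\in\cS$ and $F\in\cF$ are analytic functions of the parameters. For fixed $V$ and each $M$ there are $\epsilon,C>0$ such that, if $\|U\|_\cU\le M$ and $\|\eta\|_2+\|e\|_\cF\le\epsilon$, then $h$ exists and
\[
\|h\|_\cS+\|F\|_\cF\le C(\|\eta\|_2+\|e\|_\cF).
\]
In this range the second derivative of $F$ in $\eta$ is bounded by $C$.
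\end{proposition}

\begin{proof}
By \eqref{eq:products}, equation \eqref{eq:h} is polynomial in $h$ and the parameters. Its derivative in $h$ is $1+\D q$ with $q=V-5(U+h)^4\in\cP$, which is invertible. So the analytic implicit function theorem applies. The difference of two solutions lies in the kernel of $1+\D q'$ for some $q'\in\cP$, and is therefore zero. For the last two claims take $q=V-5U^4$ and write \eqref{eq:h} as
\[
h=(1+\D q)^{-1}\big[\A\eta+\D e-\D\big(N(U+h)-N(U)-qh\big)\big].
\]
This is a contraction on a ball whose radius depends only on $M$. The same is true for complex $\eta$, so Cauchy's estimates bound the derivatives.
\end{proof}

\begin{lemma}\label{lm:radiation}
If $u\in\T(\psi,\phi)$, then
\[
\E(u)=J(\psi)+\pi\|\Gin[u]\|_2^2=J(\phi)+\pi\|\Gout[u]\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $h=u-\psi$, with trace $b$, and $F=N(u)-N(\psi)$. Then $\one_{t<0}b\in L^2$ and $\one_{t<0}F\in\cF$. By \eqref{eq:apm}, the functions $a_-(t,r)$ and
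\[
a_+(t,r)-\Gin(t+r)=\int_r^\infty\rho F(t+r-\rho,\rho)\,d\rho
\]
involve $b$ and $F$ only before time $t$. So both tend to zero in $L^2_r$ as $t\to-\infty$. Thus $\|\vec h(t)\|^2_\HH\to2\pi\|\Gin\|_2^2$, and \eqref{eq:energy} gives the first identity. The second follows by time reversal.
\end{proof}

\section{Light cone coordinates and gluing of solutions}\label{sec:cones}

Let $\W=\{r>|t|\}$, and let $u$ be a solution. By \eqref{eq:wedge}, $\one_\W u\in\st5{10}$ and $\one_\W N(u)\in\st12$. Let $\tilde u$ solve $\Box\tilde u=\one_\W N(u)$ with the same Cauchy data as $u$. By finite speed of propagation $\tilde u=u$ in $\W$. We define $\Pi(\vec u(0))$ to be the trace of $\tilde u$, and $\pi_\pm(\vec u(0))$ to be its restrictions to the two half lines. By \eqref{eq:AD},
\begin{equation}\label{eq:cone}
r\,u(\pm r,r)=\frac12\int_0^{2r}\pi_\pm(\vec u(0))(\pm s)\,ds .
\end{equation}
So $\pi_+$ and $\pi_-$ encode the restrictions of $u$ to the forward and backward light cones.

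\begin{proposition}\label{pr:cones}
\begin{itemize}
\item[(a)] The map $\vec u(0)\mapsto\one_\W N(u)\in\st12$ is $C^1$, and $\Pi:\HH\to L^2(\R)$ is a local $C^1$ diffeomorphism at every point.
\item[(b)] $\M^\pm_\phi$ is a union of fibers of $\pi_\pm$.
\item[(c)] If $u\in\M^+_\psi$, then $\pi_+(\vec u(\tau))\to\pi_+(\psi,0)$ in $L^2$ as $\tau\to+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The function $\tilde u\in\st5{10}$ solves the Cauchy problem for $\Box\tilde u=\one_\W N(\tilde u)$. The linearized equation is $\Box z=qz$, with $q=\one_\W(V-5u^4)\in\st{5/4}{5/2}$. By Strichartz estimates and a subdivision of the time axis, its Cauchy problem is well posed in $\st5{10}$ on all of $\R$. By the implicit function theorem, $\tilde u$ and $\one_\W N(u)$ are $C^1$ functions of $\vec u(0)$. Formula \eqref{eq:apm} at $t=0$ shows that the trace is a bounded linear function of the Cauchy data and the source. Hence $\Pi$ is $C^1$, and $D\Pi$ sends $\vec z(0)$ to the trace of $z$. By Lemmas \ref{lm:linear} and \ref{lm:volterra}, each element of $L^2(\R)$ is the trace of exactly one finite energy solution of $\Box z=qz$. So $D\Pi$ is an isomorphism.

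(b) Suppose that $u$ and $u'$ have the same image under $\pi_+$. By \eqref{eq:cone}, $u-u'$ vanishes on the characteristic line $t=r$. Therefore $\one_{t>r}(u-u')$ is a finite energy solution of a linear equation $\Box z=qz$, with $q\in\st{5/4}{5/2}$ on bounded time intervals. Its Cauchy data vanish, so $u=u'$ for $t>r$. By Theorem \ref{th:known}(a), the two solutions scatter to the same state as $t\to+\infty$. The case of $\pi_-$ is symmetric.

(c) Let $b$ be the trace of $u-\psi$ and $F=N(u)-N(\psi)$. By \eqref{eq:cone} and \eqref{eq:AD}, the value of $\pi_+(\vec u(\tau))-\pi_+(\psi,0)$ at $2r$ is
\[
b(\tau+2r)-\int_0^r\rho F(\tau+2r-\rho,\rho)\,d\rho .
\]
Its $L^2$ norm is $O(\|\one_{t>\tau}b\|_2+\|\one_{t>\tau}F\|_\cF)$, which tends to zero.
\end{proof}

\begin{lemma}\label{lm:gluing}
Let $u_1\in\T(\psi,\omega)$ and $u_2\in\T(\omega,\phi)$, and put
\[
U_T(t)=u_1(t)+u_2(t-T)-\omega .
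\]
For large $T$ there is $u_T\in\T(\psi,\phi)$ such that, as $T\to\infty$,
\[
\|u_T-U_T\|_\cS+\sup_t\|\vec u_T(t)-\vec U_T(t)\|_\HH+\|\Gin[u_T-U_T]\|_2\to0 .
\]
\end{lemma}

\begin{proof}
Let $h_1=u_1-\omega$ and $h_2=u_2(\cdot-T)-\omega$. These functions and $U_T$ are bounded in $\cU$, uniformly in $T$. The error $e=\Box U_T-N(U_T)$ satisfies
\[
|e|\lesssim|h_1||h_2|\,(|\omega|+|h_1|+|h_2|)^3 .
\]
By \eqref{eq:products},
\[
\|e\|_\cF\lesssim\|\one_{t>T/2}h_1\|_\cS+\|\one_{t<T/2}h_2\|_\cS\to0 .
\]
Proposition \ref{pr:perturb} with $\eta=0$, and Lemma \ref{lm:linear}, give a solution $u_T$ with the stated bounds. Since $\one_{t>0}(u_T-\phi)$ and $\one_{t<0}(u_T-\psi)$ are in $\cS$, it belongs to $\T(\psi,\phi)$.
\end{proof}

\section{Closure of the center-stable manifolds}\label{sec:closure}

The next lemma extracts a heteroclinic orbit from solutions which pass close to a steady state without scattering to it.

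\begin{lemma}\label{lm:exit}
Suppose that $\psi\ne\phi$ and that $\M^+_\psi$ meets $\overline{\M^+_\phi}$. Then there is $\omega\in\Sigma$ such that $\psi\to\omega$ and $\M^+_\omega$ meets $\overline{\M^+_\phi}$.
\end{lemma}

\begin{proof}
\step{Step 1: removing the radiation.} Let $u\in\M_\psi^+\cap\overline{\M^+_\phi}$. The set $\overline{\M^+_\phi}$ is invariant under the flow. So by Proposition \ref{pr:cones}(c), $\pi_+(\psi,0)$ is in the closure of $\pi_+(\M^+_\phi)$. By parts (a) and (b) of the same proposition, $\pi_+$ is an open map and $\M^+_\phi$ is a union of its fibers. Hence there are $v_k\in\M^+_\phi$ with $\vec v_k(0)\to(\psi,0)$ in $\HH$.

\step{Step 2: compactness at the exit time.} Fix $\epsilon>0$ smaller than the distance from $\psi$ to the other steady states. Since $\vec v_k(t)\rightharpoonup(\phi,0)$ as $t\to\infty$, for large $k$ there is a first time $t_k>0$ with $\|\vec v_k(t_k)-(\psi,0)\|_\HH=\epsilon$. By continuous dependence, $t_k\to\infty$. Along a subsequence, $\vec v_k(t_k)$ converges weakly to the data of a solution $v$.

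On bounded time intervals, the $\st5{10}$ norm of a solution is controlled by its energy \cite[Lemma 4.2]{JLSX}. So any weak limit of $v_k(t_k+\cdot)$ solves \eqref{eq:main} in the uniqueness class, and $\vec v_k(t_k+t)\rightharpoonup\vec v(t)$ for every $t$. It follows that $\|\vec v(t)-(\psi,0)\|_\HH\le\epsilon$ for all $t\le0$. Thus $v\in\M^-_\psi$, and by \eqref{eq:energy}
\[
\E(v)\ge J(\psi)=\lim_k\E(v_k).
\]
In the energy, the term $\int Vu^2$ is weakly continuous, while the norm and $\int u^6$ are weakly lower semicontinuous. Therefore the norms converge, and $\vec v_k(t_k)\to\vec v(0)$ strongly.

We conclude that $v\in\overline{\M^+_\phi}$, that $\E(v)=J(\psi)$, and that $\vec v(0)$ is at distance $\epsilon$ from $(\psi,0)$. So $v$ is not stationary, and by \eqref{eq:energy} it is a heteroclinic orbit from $\psi$ to some $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closure}]
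\step{Step 1: the closure.} Since $J$ decreases strictly along heteroclinic orbits, repeated use of Lemma \ref{lm:exit} gives the inclusion $\subset$ in \eqref{eq:closure}. Conversely let $u_2\in\mathcal C(\omega,\phi)$ and $u_1\in\M^+_\omega$. In Lemma \ref{lm:gluing} we have $\vec u_2(-T)\to(\omega,0)$, and hence $\vec u_T(0)\to\vec u_1(0)$. So $\omega\to\phi$ implies $\M^+_\omega\subset\overline{\M^+_\phi}$. Induction along a chain gives the inclusion $\supset$. We also see that $\omega\to\phi$ forces $\omega$ to be unstable, since $\M^+_\omega$ is then not open.

\step{Step 2: the chain.} Let $\ell(\phi)$ be the largest number of arrows in a chain starting at $\phi$. Then $\ell(-\phi)=\ell(\phi)$. Suppose that $\ell(0)<n$. Choose a linear complement to the tangent space of $\M_0^+$ at the origin, and let $S\simeq S^{n-1}$ be a small sphere in it, centered at the origin. Then $S$ does not meet $\M^+_0$. By \eqref{eq:closure} it meets $\M^+_\phi$ only if $0\succeq\phi$, and then $\ell(\phi)\le n-2$. This is already absurd if $n=1$.

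For $n\ge2$, select one element from each pair $\pm\phi\ne0$. Let $A_j$ be the union of the sets $S\cap\M^+_\phi$ over the selected $\phi$ with $\ell(\phi)=j$. The sets $\pm A_0,\dots,\pm A_{n-2}$ cover $S$. By \eqref{eq:closure}, $A_j$ does not meet the closure of $-A_j$. Put
\[
f_j(y)=\operatorname{dist}(y,-A_j)-\operatorname{dist}(y,A_j),
\]
or $f_j=0$ if $A_j$ is empty. Then $(f_0,\dots,f_{n-2})$ is a continuous odd map from $S$ to $\R^{n-1}$ without zeros. This contradicts the Borsuk--Ulam theorem, and \eqref{eq:chain} follows.

\step{Step 3: the criterion.} If $n\ge2$, then $\phi_1$ is unstable and $\M^+_{\phi_1}$ is not closed. Suppose $n\le1$. The positive and negative parts $\phi_\pm$ of a steady state satisfy
\[
\int|\nabla\phi_\pm|^2-V\phi_\pm^2=-\int\phi_\pm^6 .
\]
They have disjoint supports, so one of them vanishes. By \cite[Lemmas 2.1 and 2.2]{JLSX}, either $\Sigma=\{0\}$ or $\Sigma=\{0,\pm Q\}$. The ground states are stable, so the complement of $\M_0^+$ is open.
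\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transitions}]
Write $\psi\sim\phi$ if $\T(\psi,\phi)\ne\emptyset$. This relation is reflexive. It is symmetric by time reversal, and transitive by Lemma \ref{lm:gluing}. Since $\psi\succeq\phi$ implies $\psi\sim\phi$, formula \eqref{eq:closure} shows that the union of the $\M^+_\phi$ over an equivalence class is closed. These unions form a finite partition of the connected space $\HH$. Hence there is only one class, and every $\T(\psi,\phi)$ is non-empty.

By Proposition \ref{pr:cones}, $(\pi_+,\pi_-)$ are $C^1$ coordinates near any point, and they map a neighborhood onto a product $O_+\times O_-$. In these coordinates $\M^+_\phi$ has the form $A\times O_-$ and $\M^-_\psi$ has the form $O_+\times B$. So the two manifolds are transversal, and $\overline{\T(\psi,\phi)}=\overline{\M^-_\psi}\cap\overline{\M^+_\phi}$. It remains to apply \eqref{eq:closure} in both time directions.
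\end{proof}

\section{Linearization along a heteroclinic orbit}\label{sec:linear}

Fix a potential in $\Omega$ and two of its steady states $\psi\ne\phi$. By Lemma \ref{lm:steady}, they continue analytically to all $V$ in a neighborhood $O\subset\Omega$. We do not display their dependence on $V$. Let $\chi$ be smooth, with $\chi(s)=0$ for $s\le0$ and $\chi(s)=1$ for $s\ge1$, and put
\[
U_V=\psi+(\phi-\psi)\chi(t-r).
\]
The error $e_V=\Box U_V-N(U_V)$ equals
\[
N(\psi)+\big(N(\phi)-N(\psi)\big)\chi(t-r)-N(U_V)+\frac2r(r\phi-r\psi)'\chi'(t-r).
\]
It is supported in $0\le t-r\le1$, and the terms containing $V$ cancel. By Lemma \ref{lm:steady}, $U_V\in\cU$ and $e_V\in\cF$ are analytic in $V$. Also $\Gin[U_V]=0$. By \eqref{eq:wedge}, a solution $u$ belongs to $\T(\psi,\phi)$ exactly when $u-U_V\in\cS$.

Proposition \ref{pr:perturb} now gives an open set $\mathcal O\subset L^2(\R)\times O$ whose points $(\eta,V)$ correspond one-to-one to the pairs $(u,V)$ with $u\in\T(\psi,\phi)$. The map
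\[
\Gamma:\mathcal O\to L^2(\R),\qquad\Gamma(\eta,V):=\Gin[u]=\eta-\Iin F,
\]
is analytic. By Lemma \ref{lm:radiation}, the zeros of $\Gamma(\cdot,V)$ are precisely the heteroclinic orbits from $\psi$ to $\phi$.

For $q\in\cP$ let $\Lambda_q$ be the operator on $L^2(\R)$ which sends the trace of a solution of $\Box z=qz$ to $\Gin[z]$. Explicitly,
\begin{gather}
\Lambda_q=1-\Iin(1+q\D)^{-1}q\A,\label{eq:Lambda}\\
\Lambda_q-\Lambda_{q'}=-\Iin(1+q\D)^{-1}(q-q')(1+\D q')^{-1}\A.\label{eq:resolvent}
\end{gather}
From now on
\[
q=V-5u^4,\qquad q_-=V-5\psi^4,\qquad q_+=V-5\phi^4,
\]
so that $D_\eta\Gamma=\Lambda_q$. We call a heteroclinic orbit \emph{regular} if $\Lambda_q$ is onto.

\begin{proposition}\label{pr:fredholm}
For $u\in\T(\psi,\phi)$ there is a compact operator $K$ such that
\begin{equation}\label{eq:paired}
\Lambda_q=\Lambda_{q_-}\one_{t<0}+\Lambda_{q_+}\one_{t>0}+K .
\end{equation}
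The operator $\Lambda_q$ is Fredholm, of index $n(\psi)-n(\phi)$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:resolvent}, with $q'=q_+$, to functions $\eta$ supported in $t>0$. By Lemma \ref{lm:volterra}, $z=(1+\D q_+)^{-1}\A\eta$ vanishes for $t+r<0$. By \eqref{eq:wedge}, $\one_{t+r>0}(u-\phi)\in\st5{10}$. So by \eqref{eq:products}, $\one_{t+r>0}(q-q_+)$ is a limit in $\cP$ of bounded functions with compact support in $\R\times(0,\infty)$. For such a function $\tilde q$, the map $\eta\mapsto\tilde qz\in\cF$ is compact, because $z$ is bounded in $H^1_{\rm loc}$. Hence $(\Lambda_q-\Lambda_{q_+})\one_{t>0}$ is compact. The same argument for $t<0$ gives \eqref{eq:paired}.

By Lemma \ref{lm:jost}, $\Lambda_q-K$ is block triangular on $L^2(-\infty,0)\oplus L^2(0,\infty)$, and its diagonal blocks are Fredholm of indices $n(\psi)$ and $-n(\phi)$.
\end{proof}

We need two properties of heteroclinic orbits. The first is analyticity in time. Its proof uses the splitting into low and high frequencies of Hale and Raugel \cite{HR}.

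\begin{lemma}\label{lm:analytic}
Let $u\in\mathcal C(\psi,\phi)$, with trace $b$. Then
\[
s\mapsto\big(b(\cdot+s)-b,\ u(\cdot+s)-u,\ N(u(\cdot+s))-N(u)\big)
\]
is a real analytic map from $\R$ to $L^2\times\cS\times\cF$.
\end{lemma}

\begin{proof}
Let $P$ be the Fourier projection onto the frequencies $|\lambda|>L$. For fixed $r$, $\A$ is the multiplier $\sin(\lambda r)/(\lambda r)$. Bounded functions supported in strips $\epsilon<r<1/\epsilon$ are dense in $\cP$. Hence $\|q\A P\|_{L^2\to\cF}\to0$ as $L\to\infty$. By \eqref{eq:Lambda} we can fix $L$ so that $P\Lambda_qP$ is invertible on the range of $P$.

Let $u$ correspond to $\eta$. By the implicit function theorem there is an analytic map $\Theta$ such that all small solutions $\xi$ of $P\Gamma(\eta+\xi,V)=0$ satisfy $P\xi=\Theta((1-P)\xi)$. The translates of $u$ are heteroclinic orbits, so this applies to $\xi_s=b(\cdot+s)-b$ for small $s$. Since $b'\in H^{-1}$, the Fourier transform of $(1-P)\xi_s$, which is
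\[
\one_{|\lambda|\le L}\,\frac{e^{i\lambda s}-1}{i\lambda}\,\widehat{b'}(\lambda),
\]
is an entire function of $s$ with values in $L^2$. So $\xi_s$ is analytic near $s=0$. Proposition \ref{pr:perturb} gives the other two components, and translation invariance gives all $s$.
\end{proof}

In particular, Lemma \ref{lm:linear} applies to $\partial_t^ju$ for every $j\ge1$.

\begin{lemma}\label{lm:outgoing}
If $u\in\mathcal C(\psi,\phi)$, the Fourier transform of $\Gout[u]$ is nonzero almost everywhere.
\end{lemma}

\begin{proof}
Let $h=u-\psi$. Let $\rho_j$ be orthonormal radial eigenfunctions of $\mathcal L_\psi$ for the negative eigenvalues $-k_j^2$, and put $\mu_j=\langle h,\rho_j\rangle$. By hyperbolicity,
\[
\langle\mathcal L_\psi h,h\rangle\ge c\|\nabla h\|_2^2-C|\mu|^2,
\]
see \cite[Claim 3.1]{JLSX}. Expanding $\E(u)=J(\psi)$ around $\psi$, we obtain $\|\vec h(t)\|_\HH\lesssim|\mu(t)|$ for $t$ near $-\infty$. Hence $\ddot\mu_j=k_j^2\mu_j+O(|\mu|^2)$. So $y=|\mu|^2$ satisfies $\ddot y\ge k^2y$ near $-\infty$, where $k=\min k_j$. As $y\to0$, the maximum principle gives $\|\vec h(t)\|_\HH\lesssim e^{kt/2}$.

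For $s<\tau$, integration along the outgoing characteristic gives
\[
\Gout[u](s)=a_-[h](\tau,\tau-s)-\int_{\tau-s}^\infty\rho\,\big(N(u)-N(\psi)\big)(s+\rho,\rho)\,d\rho .
\]
The integral involves only the region $r>|t-\tau|$. By Proposition \ref{pr:cones}(a),
\[
\|\Gout[u]\|_{L^2(-\infty,\tau)}\lesssim\|\vec h(\tau)\|_\HH\lesssim e^{k\tau/2}\qquad\text{as }\tau\to-\infty .
\]
So the Fourier transform of $\Gout[u]$ is the boundary value of a function in the Hardy space of a strip. It is not identically zero, by Lemma \ref{lm:radiation} and $J(\phi)<J(\psi)$. Such a boundary value cannot vanish on a set of positive measure.
\end{proof}

\section{Transversality for generic potentials}\label{sec:generic}

The main step in the proof of Theorem \ref{th:MS} is the following.

\begin{proposition}\label{pr:onto}
Suppose that $V\in O$ is nowhere differentiable as a function of $r>0$, and that $\Gamma(\eta,V)=0$. Let $g\in L^2(\R)$ be orthogonal to the range of $\Lambda_q$, and to $D_V\Gamma(\eta,V)\dot V$ for all $\dot V\in C_c^\infty(0,\infty)$. Then $g=0$.
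\end{proposition}

\begin{proof}
Let $u$ be the corresponding orbit, $w=ru$ and $p=\partial_rw$. Put $\chi_+=\chi(t)$ and $\chi_-=1-\chi(t)$, and consider the algebra of functions of $t$
\[
\mathbb H:=H^\infty(\R)\oplus\R\chi_+\oplus\R\chi_-,\qquad H^\infty(\R):=\bigcap_kH^k(\R).
\]
By Lemmas \ref{lm:linear} and \ref{lm:analytic}, $w(\cdot,r)$ and $p(\cdot,r)$ lie in $\mathbb H$, with locally uniform bounds for $r>0$. Denote $r$-derivatives by primes. The equations
\begin{equation}\label{eq:sideways}
w'=p,\qquad p'=\partial_{tt}w-Vw+r^{-4}w^5
\end{equation}
show that $w$ and $p$ are $C^1$ functions of $r$ with values in $\mathbb H$.

\step{Step 1: the adjoint solution.} Given $F\in\cF$, let $z\in\cS$ be any finite energy solution of $\Box z=qz+F$, and put $\mathfrak l(F)=\langle g,\Gin[z]\rangle$. Since $g$ is orthogonal to the range of $\Lambda_q$, this does not depend on the choice of $z$. Taking $z$ with zero trace,
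\[
\mathfrak l(F)=-\langle g,\Iin(1+q\D)^{-1}F\rangle .
\]
Thus $\mathfrak l$ is bounded on $\cF$, and there is $Z\in L^\infty_rL^2_t$ such that
\[
\mathfrak l(F)=\iint Z\,rF\,dt\,dr\qquad\text{for }F\in L^1_{r\,dr}L^2_t .
\]
If $F$ is supported in $r>R$, then $\|(1+q\D)^{-1}F-F\|_\cF\lesssim\|\one_{r>R}q\|_\cP\|F\|_\cF$. Therefore
\begin{equation}\label{eq:Zinfty}
\operatorname*{ess\,sup}_{r>R}\|Z(\cdot,r)+g(\cdot+r)\|_2\to0\qquad\text{as }R\to\infty .
\end{equation}
For $z\in C_c^\infty(\R\times(0,\infty))$ we have $\mathfrak l(\Box z-qz)=0$. So $Z''=\partial_{tt}Z-qZ$ in the sense of distributions, and $Z$ is a $C^2$ function of $r>0$ with values in $H^{-4}(\R)$.

We regard $Z(r)$ as the functional $f\mapsto\int Zf\,dt$ on $H^\infty$. We extend it to $\mathbb H$ by setting $Z(\chi_\pm)=y_\pm(r)$, where $y_\pm$ are solutions of
\begin{equation}\label{eq:ypm}
y_\pm''+q_\pm y_\pm=Z\big(\partial_{tt}\chi_\pm-(q-q_\pm)\chi_\pm\big).
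\end{equation}
The argument of $Z$ on the right is in $H^\infty$. With any such choice,
\begin{equation}\label{eq:Zeq}
Z''(f)=Z(\partial_{tt}f-qf)\qquad\text{for all }f\in\mathbb H .
\end{equation}

\step{Step 2: variation of the potential.} Let $w_+=r\phi$ and $w_-=r\psi$. Consider $\dot V\in C_c^\infty(0,\infty)$ which satisfy the four linear conditions
\begin{equation}\label{eq:four}
\int_0^\infty\dot V\,w_\pm\,y\,dr=0\qquad\text{for all solutions of }y''+q_\pm y=0 .
\end{equation}
Then $-\xi_\pm''-q_\pm\xi_\pm=\dot Vw_\pm$ has a solution with compact support in $(0,\infty)$. By hyperbolicity, $\xi_\pm$ is the derivative of $w_\pm$ in the direction $\dot V$. So the derivative of $rU_V$ is
\[
\zeta=\xi_-+(\xi_+-\xi_-)\chi(t-r).
\]
The derivative $\dot h\in\cS$ of $u-U_V$ solves $\Box\dot h=q\dot h+F$, where
\[
rF=\dot Vw-(\partial_{tt}\zeta-\zeta''-q\zeta).
\]
This function has compact support in $r$, and by the equation for $\xi_\pm$ it takes values in $H^\infty$. Integrating by parts in $r$ and using \eqref{eq:Zeq}, we get
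\[
0=\langle g,D_V\Gamma\,\dot V\rangle=\mathfrak l(F)=\int_0^\infty\dot V\,Z(w)\,dr .
\]
It follows that the continuous function $Z(w)$ is a linear combination of the functions $w_\pm y$ in \eqref{eq:four}. Adding a homogeneous solution $y$ to $y_\pm$ in \eqref{eq:ypm} changes $Z(w)$ by $w_\pm y$. So we can choose the extension in such a way that
\begin{equation}\label{eq:melnikov}
Z(w)=0\qquad\text{for all }r>0 .
\end{equation}

\step{Step 3: Lie brackets.} We claim that
\begin{equation}\label{eq:moments}
Z(\partial_t^{2j}w)=0\qquad\text{for all }r>0\text{ and }j\ge0 .
\end{equation}
Let $\mathbb P$ be the algebra of polynomials in $r^{-1}$ and in symbols $w_j,p_j$, $j\ge0$, which stand for $\partial_t^jw,\partial_t^jp$. For $\mathbf f=(f_1,f_2)\in\mathbb P^2$, substitution of our solution defines a $C^1$ function of $r$,
\[
[\mathbf f]:=Z(f_1)+Z'(f_2).
\]
Let $P,R,T,B$ be the derivations of $\mathbb P$ which commute with $\partial_t$, annihilate $r^{-1}$, and satisfy
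\begin{gather*}
Pw_0=p_0,\qquad Rp_0=w_0,\qquad Tp_0=w_2,\qquad Bp_0=r^{-4}w_0^5,\\
Pp_0=Rw_0=Tw_0=Bw_0=0 .
\end{gather*}
On $\mathbb P^2$ define
\begin{align*}
\mathbf P\mathbf f&=(Pf_1,\ Pf_2+f_1),&\mathbf T\mathbf f&=(Tf_1+\partial_{tt}f_2,\ Tf_2),\\
\mathbf R\mathbf f&=(Rf_1+f_2,\ Rf_2),&\mathbf B\mathbf f&=(Bf_1+5r^{-4}w_0^4f_2,\ Bf_2),
\end{align*}
and $\mathbf A=\partial_r+\mathbf P+\mathbf T+\mathbf B$, where $\partial_r$ acts only on the powers of $r^{-1}$. By \eqref{eq:sideways} and \eqref{eq:Zeq},
\[
[\mathbf f]'=[\mathbf A\mathbf f]-V\,[\mathbf R\mathbf f].
\]

Let $\mathcal K$ be the space of those $\mathbf f$ for which $[\mathbf f]\equiv0$, and let $\mathbf f\in\mathcal K$. If $[\mathbf R\mathbf f]$ were nonzero at some point, then $V=[\mathbf A\mathbf f]/[\mathbf R\mathbf f]$ would be $C^1$ near that point. Hence $\mathbf R\mathbf f\in\mathcal K$, and then $\mathbf A\mathbf f\in\mathcal K$.

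The operator $\mathbf R$ commutes with $\partial_r$, $\mathbf T$ and $\mathbf B$. So $\mathcal K$ is also invariant under
\[
\mathbf E:=\mathbf R\mathbf A-\mathbf A\mathbf R=\mathbf R\mathbf P-\mathbf P\mathbf R,\qquad\mathbf E\mathbf f=(Ef_1+f_1,\ Ef_2-f_2).
\]
Here $E=RP-PR$ multiplies a monomial by its degree in the $w_j$ minus its degree in the $p_j$. Thus $\mathbf E$ is diagonalizable, and $\mathcal K$ contains the eigencomponents of each of its elements. The operators $\partial_r,\mathbf P,\mathbf T,\mathbf B$ shift the eigenvalues of $\mathbf E$ by the distinct amounts $0,-2,2,6$. Therefore each of them preserves $\mathcal K$. Finally, $(w_0,0)\in\mathcal K$ by \eqref{eq:melnikov}, and
\[
\mathbf T\mathbf P(w_{2j},0)=\mathbf T(p_{2j},w_{2j})=(2w_{2j+2},0).
\]
This proves \eqref{eq:moments} by induction.

\step{Step 4: the limit $r\to\infty$.} For almost every $r$ we have $Z(\cdot,r)\in L^2$. By Lemma \ref{lm:analytic},
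\[
s\mapsto\int Z(t,r)\big(\partial_{tt}w(t+s,r)+\partial_{tt}w(t-s,r)\big)\,dt
\]
is then real analytic on $\R$. By \eqref{eq:moments} all its derivatives vanish at $s=0$. So it vanishes for all $s$.

Let $G=\Gout[\partial_tu]\in L^2$, which is the derivative of $\Gout[u]$. Since $\Gin[\partial_tu]=0$, formula \eqref{eq:farfield} for $\partial_tu$ gives
\[
\|2\partial_{tt}w(\cdot,r)+G(\cdot-r)\|_2\to0\qquad\text{as }r\to\infty .
\]
Put $c(\sigma)=\int g(t)G(t+\sigma)\,dt$, and note that $c(\sigma)\to0$ as $|\sigma|\to\infty$. In view of \eqref{eq:Zinfty}, we have shown that $c(s-2r)+c(-s-2r)\to0$ as $r\to\infty$, uniformly in $s$. The choice $s=2r+\sigma$ gives $c\equiv0$. Hence $\widehat G\,\overline{\hat g}=0$ almost everywhere, and Lemma \ref{lm:outgoing} gives $g=0$.
\end{proof}

We use the following standard consequence of the Sard--Smale theorem \cite{Smale}. Let $\Gamma(\eta,\nu)$ be a smooth map from an open subset of a product of two separable Banach spaces to a separable Banach space. Suppose that at each zero $D_\eta\Gamma$ is Fredholm and $D\Gamma$ is onto. Then for a residual set of $\nu$, the operator $D_\eta\Gamma$ is onto at each zero of $\Gamma(\cdot,\nu)$.

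\begin{proof}[Proof of Theorem \ref{th:MS}]
Let $\Omega_0$ be the set of $V\in\Omega$ for which all heteroclinic orbits are regular. A set which is locally meager is meager. So, to see that $\Omega_0$ is residual, we may fix $O,\psi,\phi$ as in Section \ref{sec:linear}, and show that the set $\mathcal B$ of those $V\in O$ for which $\mathcal C(\psi,\phi)$ contains a non-regular orbit is meager.

\step{Step 1: $\mathcal B$ has empty interior.} Let $Y^1$ be the completion of $C_c^\infty(0,\infty)$ in the norm $\|V\|_Y+\|V'\|_\infty$. It is separable. Nowhere differentiable potentials are dense in $Y$. If $V_0\in O$ is one of them, so is every element of $V_0+Y^1$. By Propositions \ref{pr:fredholm} and \ref{pr:onto}, the restriction of $\Gamma$ to these potentials satisfies the hypotheses above. So $V_0$ is a limit of potentials in $O\setminus\mathcal B$.

\step{Step 2: $\mathcal B$ is meager.} The non-regular zeros of $\Gamma$ form a relatively closed set $\mathcal Z\subset\mathcal O$. Fix a countable family of closed balls of $L^2$ whose interiors form a base. Near a point $(\eta,V)\in\mathcal Z$, the Lyapunov--Schmidt reduction places the zeros of $\Gamma$ on a continuous graph over $\ker\Lambda_q\times Y$, and $\ker\Lambda_q$ has finite dimension. So there are a ball $D\ni\eta$ of the family and an open set $O'\ni V$ such that the projection of $\mathcal Z\cap(D\times O')$ is relatively closed in $O'$. For fixed $D$, let $O_D$ be the union of all such $O'$. The projection of $\mathcal Z\cap(D\times O_D)$ is relatively closed in $O_D$, so it is nowhere dense by Step 1. These countably many sets cover $\mathcal B$.

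\step{Step 3: proof of {\rm(a)}.} Let $V\in\Omega_0$. By Proposition \ref{pr:fredholm}, the zeros of $\Gamma(\cdot,V)$ form an analytic manifold of dimension $n(\psi)-n(\phi)$. If it is not empty, it contains the translates of a non-stationary solution, so this number is positive. The map $\eta\mapsto\vec u(0)$ is analytic. By uniqueness for the Cauchy problem, both it and its derivative are injective.

\step{Step 4: proof of {\rm(b)}.} Let $u_1\in\mathcal C(\psi,\omega)$ and $u_2\in\mathcal C(\omega,\phi)$, and let $u_T$ be given by Lemma \ref{lm:gluing}. Since $\Gin[U_T]=0$, we have $\Gin[u_T]\to0$ in $L^2$. The solutions $u_T$ are bounded in $\cU$. So by Proposition \ref{pr:perturb}, $\Gamma(\cdot,V)$ is defined, with uniformly bounded second derivative, on a ball of fixed radius around the point corresponding to $u_T$. Newton's method then gives a zero for large $T$, provided that the linearizations $\Lambda^T$ at $u_T$ have uniformly bounded right inverses.

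Let $\Lambda^1,\Lambda^2$ be the linearizations at $u_1$ and $u_2(\cdot-T)$. They have right inverses $R_1,R_2$ whose norms do not depend on $T$. Let $\theta_1(t)$ be $1$ for $t\le T/2$, $0$ for $t\ge3T/4$, and affine in between. Put $\theta_2(t)=\theta_1(T-t)$ and
\[
R_T=\theta_1R_1\one_{t<T/2}+\theta_2R_2\one_{t>T/2}.
\]
We claim that, in operator norm,
\begin{equation}\label{eq:twolimits}
(\Lambda^T-\Lambda^i)\theta_i\to0,\qquad\Lambda^i\theta_i-\theta_i\Lambda^i\to0,\qquad i=1,2 .
\end{equation}
Take $i=1$. By \eqref{eq:resolvent}, Lemma \ref{lm:volterra} and \eqref{eq:products}, the norm of the first operator is at most
\[
C\|\one_{t-r<3T/4}(u_T-u_1)\|_{\st5{10}}\le C\|\one_{t<r-T/4}(u_2-\omega)\|_{\st5{10}}+o(1).
\]
This tends to zero, because $\one_{t<r}(u_2-\omega)\in\st5{10}$. For the commutator we use \eqref{eq:paired}. The compact term contributes $o(1)$, since $\theta_1\to1$ strongly. By Lemma \ref{lm:jost}, each of the two Fourier multipliers is the identity plus a norm limit of convolutions with Schwartz functions. The commutator of $\theta_1$ with such a convolution is $O(1/T)$. The case $i=2$ is the same after translation by $T$, and uses $\one_{t+r>0}(u_1-\omega)\in\st5{10}$.

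By \eqref{eq:twolimits}, $\Lambda^TR_T\to1$ in norm. This gives the right inverses and proves (b). The remaining statements follow from (a), (b) and Theorem \ref{th:closure}.
\end{proof}

\appendix
\section{Steady states and Jost functions}

\begin{lemma}\label{lm:steady}
Each potential in $\Omega$ has a neighborhood on which the steady states are given by finitely many maps $V\mapsto\phi$. These maps are analytic for the norm
\[
\sup_r\langle r\rangle|\phi|+\int_0^\infty|(r\phi)'|\,dr,
\]
and $n(\phi)$ is constant along each of them. Moreover $(r\phi)'\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $X$ be the space of continuous radial functions with $\sup\langle r\rangle|f|<\infty$. By \cite[Appendix A]{JLSX}, steady states belong to $X$. They are the zeros of $\phi-(-\Delta)^{-1}N(\phi)$. Let $\gamma=\min(\beta,4)>2$. If $|f|\le\langle r\rangle^{-1-\gamma}$, then
\[
\big(r(-\Delta)^{-1}f\big)'=\int_r^\infty\rho f\,d\rho=O(\langle r\rangle^{1-\gamma}).
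\]
So the above map is polynomial from $X\times Y$ to $X$, and its derivative in $\phi$ is a compact perturbation of the identity. At a hyperbolic steady state this derivative is injective, and the implicit function theorem applies. It applies in the same way in $\dot H^1_{\rm rad}$. The displayed formula gives the claims about $(r\phi)'$. The index is locally constant, because the quadratic form of $\mathcal L_\phi$ on $\dot H^1_{\rm rad}$ is nondegenerate and varies continuously.

To see that no other steady states appear, let $V_k\to V$, and let $\phi_k$ be steady states for $V_k$. The identity $\int|\nabla\phi_k|^2+\phi_k^6=\int V_k\phi_k^2$ shows that they are bounded in $\dot H^1$. It also shows that a weakly convergent subsequence converges strongly, to a steady state for $V$. So for large $k$ they lie on one of the branches already found.
\end{proof}

\begin{lemma}\label{lm:jost}
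Let $\phi\in\Sigma$ and $q=V-5\phi^4$. Then $\Lambda_q$ is a Fourier multiplier whose symbol is continuous and tends to $1$ at infinity. It preserves $L^2(0,\infty)$. Its compressions to $L^2(0,\infty)$ and $L^2(-\infty,0)$ are Fredholm, of indices $-n(\phi)$ and $n(\phi)$ respectively.
\end{lemma}

\begin{proof}
Let $y(r,\lambda)$ solve $-y''-qy=\lambda^2y$ with $y(0)=0$ and $y'(0)=1$. The solution of $\Box z=qz$ with trace $e^{i\lambda t}$ is $e^{i\lambda t}y/r$. Taking the Fourier transform in $t$, we see that the symbol of $\Lambda_q$ is the Jost function
\[
\kappa(\lambda)=1-\int_0^\infty e^{-i\lambda r}q(r)y(r,\lambda)\,dr=\lim_{r\to\infty}e^{-i\lambda r}(y'+i\lambda y).
\]
Since $\int r|q|\,dr<\infty$, the following facts are classical \cite[Section XI.8]{RS}, \cite[Chapter 3]{Marchenko}. The function $\kappa$ is holomorphic for $\operatorname{Im}\lambda<0$, continuous up to the real axis, and tends to $1$ at infinity. It has no zeros on $\R\setminus\{0\}$. Its zeros in the open half plane are simple, and they are the points $-ik_j$, where $-k_j^2$ are the negative radial eigenvalues of $\mathcal L_\phi$. Finally, $\kappa(0)=0$ only if there is a zero resonance, which is excluded.

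Hence $\kappa=\kappa_0\prod_j\frac{\lambda+ik_j}{\lambda-ik_j}$, where $\kappa_0$ and $1/\kappa_0$ are bounded and holomorphic in the lower half plane. Multipliers which are bounded and holomorphic there preserve $L^2(0,\infty)$, so both compressions are multiplicative on them. The compressions of $\kappa_0$ are therefore invertible. Each Blaschke factor compresses on $L^2(0,\infty)$ to an isometry with cokernel spanned by $e^{-k_jt}$, and on $L^2(-\infty,0)$ to a surjection with kernel spanned by $e^{k_jt}$.
\end{proof}

\end{document}
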